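\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hmargin=3cm,vmargin=2.4cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Divergence of the dynamical exponent for repelling polymers on a disordered substrate}
\author{Claude}
\date{Autonomous unpublished manuscript}

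\begin{document}
\maketitle

\begin{abstract}
We study a dense gas of repelling lattice polymers in a bounded random environment, or equivalently the discrete Gaussian surface on a disordered substrate, in an $n\times n$ box with free boundary. For every large inverse temperature $\beta$ we prove that, with high probability, the Glauber dynamics has relaxation time at least $n^{c\beta}$ and the mean height has diffusion constant at most $n^{-c\beta}$. For these boundary conditions, this is the lower bound in the prediction that the dynamical exponent of the Cardy--Ostlund glass is proportional to $\beta$ at low temperature.
\end{abstract}

\section{Introduction}

Partition functions for families of {\it non-intersecting paths} in a random environment lie behind much of the exact theory of directed polymers. Corwin \cite{Cor} showed that they do not change when the environment is replaced by its image under the {\it geometric RSK correspondence} (see also \cite{NY}). This lifts to positive temperature the identity from which \cite{DOV} built the Airy sheet. For a fixed number of paths the large scale behavior belongs to the {\it Kardar--Parisi--Zhang class}, and much of the program proposed in \cite{Cor} for that regime has now been carried out \cite{Wu,ACH,DS}.

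Far less is known when the number of paths is proportional to the size of the system. The paths are then the level lines of a random surface. They form the planar {\it vortex glass} \cite{Fis,HF}, which is expected to belong to the {\it Cardy--Ostlund class} \cite{CO}. The standard lattice model of that class is the {\it discrete Gaussian surface on a disordered substrate} \cite{TS92,SR}. Integrable models of many interacting paths are studied in \cite{BLD,DVP}. For the surface, \cite{GS} proves delocalization at high temperature over an arbitrary substrate, and \cite{DHP} treats related random-field models.

Two features are predicted to set the low temperature phase apart. The static one is a height variance of order $(\log n)^2$ \cite{TD}. The dynamic one is the reason for calling the phase a glass. At high temperature a box of side $n$ should relax in time $n^2$. Below the transition, renormalization group calculations \cite{TS92,TS94} give a time $n^{z}$ with a {\it temperature dependent exponent} $z>2$, together with a vanishing linear mobility. Simulations \cite{SR} indicate that $z$ is proportional to the inverse temperature deep in this phase, which corresponds to free energy barriers of order $\log n$. We are not aware of a proof of any of these dynamical predictions for a two-dimensional model of the class.

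\smallskip
This paper proves the lower bound on $z$ for free boundary conditions. Here is a short description, with full definitions deferred to Section \ref{sec:model}. Attach independent uniform random variables $a_x\in[0,1)$ to the vertices of an $n\times n$ box. Give a surface with heights $\phi_x\in a_x+\Z$ the weight
$$
\exp\Big(-\frac{\beta}{2}\sum_{x\sim y}(\phi_x-\phi_y)^2\Big),
$$
and let each height move by $\pm1$ at Metropolis rates. Write $\trel$ for the relaxation time of the surface modulo vertical translations, and $\mathsf{D}_n$ for the diffusion constant of its mean height. For the Langevin dynamics of the Gaussian free field these have orders $n^2$ and $n^{-2}$.

\begin{thm}[See Theorem \ref{thm:main}]
There are absolute constants $c,\beta_0>0$ such that for every $\beta\geq\beta_0$,
$$
\lim_{n\to\infty}\PP\Big(\trel\geq n^{c\beta}\ \textrm{ and }\ \mathsf{D}_n\leq n^{-c\beta}\Big)=1 .
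$$
\end{thm}

{\bf So the dynamical exponent, defined through either quantity, exceeds $2$ at low temperature and grows at least linearly in $\beta$.} In particular the linear mobility $n^2\mathsf{D}_n$ vanishes as a power of $n$. The surface is not rigid: its thermal covariance, averaged over the substrate, is exactly that of the Gaussian free field. Nor does the slowdown come from a search for exceptional regions of the box. It occurs with high probability on any prescribed long segment in the middle of a side.

We do not prove a matching upper bound, and we do not reach the predicted transition point. The free boundary is essential to the argument. Our paths repel through a quadratic energy, whereas those of \cite{Cor} exclude each other. Section \ref{sec:remarks} returns to these points.

\smallskip
The proof does not use the geometric RSK correspondence. It rests on two other invariances of multipath partition functions. The first is the {\it statistical tilt symmetry} \cite{SVBO,HF}, which computes the mean response to any linear force. The second is invariance under exchanging paths between two samples. It describes the difference of the samples along the boundary by arcs with independent signs, as in the double dimer model \cite{Ken}. Applying the first to a random multiscale force, and reading the result through the second, shows that a typical boundary point is surrounded by arcs on all scales only with probability $n^{-c\beta}$. We then construct a height observable, by repeated averaging and rounding, which cannot change except on such events. This is modeled on the use of recursive majority for Glauber dynamics on trees \cite{BKMP}. In our case the tree must be adapted to the substrate.

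\smallskip
\noindent{\it Outline.}
Section \ref{sec:polymers} defines the model, states Theorem \ref{thm:main} and proves the two invariances. Section \ref{sec:bottleneck} constructs the slow observable. Section \ref{sec:self} shows that with high probability the construction applies and produces a function of non-negligible variance, which proves the theorem. Section \ref{sec:remarks} lists some questions.

\smallskip
\noindent{\it Notation.}
We set $\llbracket i,j\rrbracket=\{i,\ldots,j\}$ and $s\wedge t=\min(s,t)$. The symbols $\PP,\E$ refer to the substrate. The symbols $\langle\cdot\rangle$, $\Var$ and $\Cov$ refer to thermal randomness at a fixed substrate. Constants $c,C>0$ are absolute and $C_\beta$ depends only on $\beta$. They may change from line to line. We assume $\beta\geq1$ throughout.

\section{Repelling polymers}\label{sec:polymers}

\subsection{The model and its dynamics}\label{sec:model}

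\begin{defn}[Surfaces and multipaths]\label{def:model}
Let $\Lambda=\llbracket1,n\rrbracket^2$, $n\geq 2$, with nearest-neighbor edges. Fix an orientation of each edge, counterclockwise on the set $\partial$ of edges of the boundary cycle. Write $\nabla_e\phi$ for the increment of $\phi$ along $e$, and put
$$
\D(\phi,\chi)=\sum_e\nabla_e\phi\,\nabla_e\chi,\qquad \D(\phi)=\D(\phi,\phi).
$$
For a {\it substrate} $a\in\R^\Lambda$, let $\Omega_a$ be $a+\Z^\Lambda$ modulo the addition of integer constants. Define
$$
Z(a)=\sum_{\phi\in\Omega_a}e^{-\beta\D(\phi)/2},\qquad \pi_a(\phi)=\frac{e^{-\beta\D(\phi)/2}}{Z(a)} .
$$
These depend only on $a$ modulo $\Z^\Lambda$. Under $\PP$ the $a_x$ are independent and uniform on $[0,1)$.

The {\it dual graph} has a vertex in each unit face of $\Lambda$, and a {\it terminal} of degree one just outside each $e\in\partial$. We identify this terminal with $e$. Write $\phi=a+h$, $k_e=\nabla_eh$ and $\omega_e=\nabla_ea$, and regard $k_e$ as a flow across $e$ from left to right. This identifies $\Omega_a$ with the integer flows that are conserved at every face. Such a flow is a family of non-crossing oriented paths, the level lines of $h$, each of which is closed or runs between terminals. Since
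$$
\tfrac12(k_e+\omega_e)^2=\Big(\tfrac12|k_e|+\omega_ek_e\Big)+\binom{|k_e|}{2}+\tfrac12\omega_e^2,
$$
a step of a path has energy $\frac12\pm\omega_e$, and two paths pay energy $1$ for each edge that they share. Thus, up to a constant factor, $Z(a)$ is a multipath partition function summed over all starting and ending points.
\end{defn}

\begin{defn}[Glauber dynamics]
Let $\phi^{x,\pm}=\phi\pm\one_x$. The process $\phi(t)$ on $a+\Z^\Lambda$ jumps from $\phi$ to $\phi^{x,\pm}$ at rate $c_{x,\pm}(\phi)=1\wedge\big(\pi_a(\phi^{x,\pm})/\pi_a(\phi)\big)$. Its projection to $\Omega_a$ is reversible for $\pi_a$, with Dirichlet form
$$
\cE(F)=\frac12\sum_{x,\pm}\Big\langle c_{x,\pm}(\phi)\big(F(\phi^{x,\pm})-F(\phi)\big)^2\Big\rangle .
$$
For $J\subseteq\Lambda$, let $\trel(J)$ be the supremum of $\Var(F)/\cE(F)$ over non-constant $F\in L^2(\pi_a)$ which depend only on the differences $\phi_x-\phi_y$ with $x,y\in J$. The {\it relaxation time} is $\trel=\trel(\Lambda)$, and $\trel\geq\trel(J)$ for every $J$. With $\bar\phi=n^{-2}\sum_x\phi_x$ and the projected process started from $\pi_a$, the {\it diffusion constant} is
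$$
\mathsf{D}_n=\limsup_{t\to\infty}\frac1t\Big\langle\big(\bar\phi(t)-\bar\phi(0)\big)^2\Big\rangle .
$$
\end{defn}

Call a vertex $(i,1)$ of the bottom side {\it central} if $n/4\leq i\leq3n/4$. A {\it central interval} is a set of consecutive central vertices. Our main result is the following.

\begin{thm}\label{thm:main}
There are absolute constants $c,\beta_0>0$ with the following property. For every $\beta\geq\beta_0$ and $\varepsilon>0$ there is $r_0$ such that, for every $n$ and every central interval $J$ with $|J|\geq r_0$,
$$
\PP\Big(\trel(J)\geq|J|^{c\beta}\ \textrm{ and }\ \mathsf{D}_n\leq|J|^{-c\beta}\Big)\geq1-\varepsilon .
$$
\end{thm}

\begin{rem}
Taking $J$ to consist of all central vertices gives the theorem in the introduction. The proof uses only that the rates are functions on $\Omega_a$, are reversible and are at most one.
\end{rem}

\subsection{Invariance under shifts of the substrate}

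\begin{defn}[Response]
For $\chi:\Lambda\to\R$ put
$$
\psi[\chi]=\log\big\langle e^{\D(\chi,\phi)}\big\rangle,\qquad\Psi[\chi]=\psi[\chi]+\psi[-\chi],\qquad V[\chi]=\Var\big(\D(\chi,\phi)\big).
$$
The function $\Psi$ is convex, even and non-negative. For $g:\partial\to\R$ let $Y_g(\phi)=\sum_{e\in\partial}g(e)\nabla_e\phi$. This linear functional vanishes on constants. Hence $Y_g=\D(\chi_g,\cdot)$ for a function $\chi_g$, unique up to a constant. We abbreviate
$$
\psi(g)=\psi[\chi_g],\qquad\Psi(g)=\Psi[\chi_g],\qquad V(g)=V[\chi_g],\qquad Q(g)=\D(\chi_g).
$$
\end{defn}

The first two parts of the next lemma are the statistical tilt symmetry.

\begin{lemma}\label{lem:tilt}
Let $\chi$ be deterministic.
\begin{enumerate}
\item If $\phi$ has law proportional to $e^{\D(\chi,\phi)}\pi_a(\phi)$, then $\phi-\chi/\beta$ has law $\pi_{a-\chi/\beta}$. The substrates $a-\chi/\beta$ and $a$ have the same law modulo $\Z^\Lambda$.
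\item $\E\Psi[\chi]=\E V[\chi]=\D(\chi)/\beta$.
\item If $\chi$ is supported on at most $M$ vertices, then $\E\big|\Psi[\chi]-\D(\chi)/\beta\big|\leq4\beta\sqrt M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Completing the square gives (1), along with
\begin{equation}\label{eq:square}
\psi[\chi]=\frac{\D(\chi)}{2\beta}+\log Z(a-\chi/\beta)-\log Z(a).
\end{equation}
Hence $\E\psi[s\chi]=s^2\D(\chi)/(2\beta)$. Since $\log Z$ is smooth and periodic we may differentiate twice in $s$, and (2) follows.

For (3), we first bound the effect on $Z$ of changing one coordinate $a_x$. Pin the surface at another vertex and sum over $\phi_x$ first. The dependence on $a_x$ is then through a factor $\sum_{u\in a_x+\Z}e^{-\beta\deg(x)(u-b)^2/2}$, where $b$ is the mean of the neighboring heights. As $2\leq\deg(x)\leq4$, this factor lies between $e^{-\beta/2}$ and $3$. So $\log Z$ changes by at most $2\beta$, and by \eqref{eq:square} $\Psi[\chi]$ changes by at most $8\beta$.

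Now condition on the substrate outside the support of $\chi$. The shifts by $\pm\chi/\beta$ preserve the conditional law modulo $\Z^\Lambda$, so the conditional mean of $\Psi[\chi]$ is still $\D(\chi)/\beta$. By the Efron--Stein inequality its conditional variance is at most $\frac14M(8\beta)^2$.
\end{proof}

\subsection{Invariance under exchanging paths}

From now on $\phi,\phi'$ are independent samples from $\pi_a$, and $\eta=\phi-\phi'$. This is an integer-valued function, defined up to an integer constant.

\begin{lemma}\label{lem:arcs}
Fix any substrate. On an enlarged probability space there is a finite random family of {\it arcs} $\gamma$, each with two distinct endpoints $e_\gamma,e'_\gamma\in\partial$, and there are signs $\sigma_\gamma\in\{\pm1\}$ which are independent and uniform given the arcs, such that
\begin{equation}\label{eq:arcs}
\nabla_e\eta=\sum_\gamma\sigma_\gamma\big(\one\{e=e_\gamma\}-\one\{e=e'_\gamma\}\big)\qquad\textrm{for all }e\in\partial .
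\end{equation}
Moreover $\Var(\nabla_e\phi)\leq C$ for all $e\in\partial$.
\end{lemma}

\begin{proof}
We turn the repulsion into an exclusion rule, using the bijection behind the Jacobi triple product (see, e.g., \cite[Appendix A]{Oko}). For $k\in\Z$ and a partition $\nu$, let $S(k,\nu)$ be the symmetric difference of $\{k+\nu_i-i+\frac12:i\geq1\}$ with the negative half-integers. This is a bijection from pairs $(k,\nu)$ onto finite subsets of $\Z+\frac12$, and
$$
\sum_{j\in S(k,\nu)}\sgn(j)=k,\qquad\sum_{j\in S(k,\nu)}|j|=\frac{k^2}2+|\nu| .
$$
Replace the dual edge crossing $e$ by parallel directed {\it lanes} indexed by $j\in\Z+\frac12$. Lane $j$ carries flow $\sgn(j)$ and has weight $\exp\big(-\beta(|j|+\sgn(j)\omega_e)\big)$. Sample partitions $\nu_e$ independently of $\phi$ and of each other, with probabilities proportional to $e^{-\beta|\nu_e|}$. Let $S$ be the set of lanes formed by all the $S(k_e,\nu_e)$. Then $S$ is a finite set of lanes which is {\it balanced}, meaning that at every face as many enter as leave. Each such set has probability proportional to the product of its weights.

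Construct $S'$ independently from $\phi'$, and condition on $S\cap S'$ and on $T=S\triangle S'$. Orient the lanes of $S\setminus S'$ along their direction and those of $S'\setminus S$ against it. Splittings of $T$ between $S$ and $S'$ thus correspond to orientations of $T$, and they all give the same product of weights. The sum of the flows of $S$ and $S'$ is fixed and conserved at faces. So a splitting makes both sets balanced exactly when the orientation is balanced. The orientation is therefore uniform among balanced ones.

At a face incident to $2d$ lanes of $T$, match incoming with outgoing lanes uniformly in one of the $d!$ ways. The number of choices does not depend on the orientation, so the orientation and the matchings are jointly uniform. The matchings split $T$ into closed trails and trails between terminals. Given these unoriented trails, a compatible orientation is a free choice of direction on each of them. Take as arcs the trails which join two distinct terminals, and let $\sigma_\gamma$ record their directions. Since $\nabla_e\eta$ is the net flow into the terminal $e$, we obtain \eqref{eq:arcs}.

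By \eqref{eq:arcs}, $\langle(\nabla_e\eta)^2\rangle$ is the mean number of arcs ending at $e$. That number of arcs is at most
$$
|S(k_e,\nu_e)\triangle S(k'_e,\nu'_e)|\leq|\nabla_e\eta|+2|\nu_e|+2|\nu'_e| .
$$
Thus $\langle(\nabla_e\eta)^2\rangle\leq\langle(\nabla_e\eta)^2\rangle^{1/2}+C$, which gives the last claim.
\end{proof}

Averaging over the signs yields two formulas. For $g:\partial\to\R$ and distinct $e,e'\in\partial$,
\begin{align}
\Psi(g)&=\log\Big\langle\prod_\gamma\cosh\big(g(e_\gamma)-g(e'_\gamma)\big)\Big\rangle,\label{eq:cosh}\\
w(e,e')&:=-\Cov(\nabla_e\phi,\nabla_{e'}\phi)=\tfrac12\big\langle\#\{\textrm{arcs with endpoints }e,e'\}\big\rangle\geq0 .\label{eq:w}
\end{align}

\subsection{The mean number of arcs}

Let $d(\cdot,\cdot)$ denote distance along the boundary cycle, with edges represented by their midpoints. Let $q(e,e')$ be the probability that simple random walk on the dual graph, started from the terminal $e$, next visits the set of terminals at $e'$. This kernel is symmetric.

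\begin{lemma}\label{lem:q}
We have $Q(g)=\sum_{\{e,e'\}}q(e,e')\big(g(e)-g(e')\big)^2$ and $\E w(e,e')=q(e,e')/\beta$. For all $e\in\partial$ and $L\geq1$,
\begin{equation}\label{eq:tail}
\sum_{e':\,d(e,e')\geq L}q(e,e')\leq\frac CL .
\end{equation}
If $e\neq e'$ are edges between central vertices, then
\begin{equation}\label{eq:lower}
q(e,e')\geq\frac{c}{d(e,e')^2}-\frac Cn .
\end{equation}
\end{lemma}

\begin{proof}
Extend $g$ harmonically to the faces. For any edge $e$, let $\alpha_e$ be the value of the extension to the right of $e$ minus its value to the left. The increments of $\phi$ sum to zero around each face, so $Y_g(\phi)=\sum_e\alpha_e\nabla_e\phi$. Harmonicity says that $\alpha$ also sums to zero around each face. So $\alpha$ is a gradient, and hence $\alpha=\nabla\chi_g$. Thus $Q(g)$ is the energy of the harmonic extension, and summation by parts gives the stated formula. Polarizing $\E V(g)=Q(g)/\beta$ gives the formula for $\E w$.

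The bounds follow from two standard facts about simple random walk on $\Z^2$, started at distance one from a coordinate axis and stopped upon hitting it \cite[Chapters 5 and 8]{LL}. It travels distance $L$ with probability at most $C/L$. It stops at a given point at distance $L\geq1$ along the axis with probability at least $c/L^2$. The first fact gives \eqref{eq:tail}. It also shows that a walk from a central edge reaches another side of the box with probability at most $C/n$, and then the second gives \eqref{eq:lower}.
\end{proof}

We record a consequence. Write $\Cov_g$ for covariance under the measure proportional to $e^{Y_g}\pi_a$. For any $u,v:\partial\to\R$,
\begin{equation}\label{eq:mixed}
\psi(u+v)-\psi(u)-\psi(v)=\int_0^1\!\!\int_0^1\Cov_{su+tv}(Y_u,Y_v)\,ds\,dt .
\end{equation}
Suppose that the supports of $u$ and $v$ are at distance at least $L\geq1$. By Lemma \ref{lem:tilt}(1), the positivity in \eqref{eq:w}, and Lemma \ref{lem:q}, every deterministic $g$ satisfies
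\begin{equation}\label{eq:cross}
\E\big|\Cov_g(Y_u,Y_v)\big|\leq\frac1\beta\sum_{e,e'}q(e,e')|u(e)||v(e')|\leq\frac{C\|u\|_1\|v\|_\infty}{\beta L}.
\end{equation}

\section{A multiscale bottleneck}\label{sec:bottleneck}

In this section $I$ is a central interval of $\ell$ vertices, where $2\leq\ell\leq n/20$.

\subsection{A random force which detects arcs on all scales}

\begin{defn}\label{def:Gamma}
For $x\in I$ and $e\in\partial$ set
$$
U_x(e)=\max\Big(\log\frac{3\ell}{d(x,e)},\,0\Big),\qquad\widetilde U_x(e)=\pm\big(U_x(e)\wedge1\big),
$$
with the plus sign to the right of $x$ and the minus sign to the left. Let $\xi,\xi'$ be standard Gaussians and let $X$ be a fractional Brownian motion of Hurst index $3/4$ with $X(0)=0$. They are independent of each other and of everything else, and $\mathsf{E}$ denotes expectation over them. Define
$$
g_x=\xi U_x+X(U_x)+\xi'\widetilde U_x,\qquad\rho_x(e,e')^2=\mathsf{E}\big(g_x(e)-g_x(e')\big)^2 .
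$$
Given $\lambda>0$, put
$$
\Gamma_x=\mathsf{E}\Psi(\lambda g_x),\qquad\Gamma_I=\frac1\ell\sum_{x\in I}\Gamma_x .
$$
\end{defn}

The function $g_x$ is supported within distance $3\ell$ of $x$. Since $\sum_eU_x(e)^2\leq C\ell$, we have
\begin{equation}\label{eq:gsize}
\mathsf{E}\|g_x\|_\infty^2\leq C\ell,\qquad\mathsf{E}\|g_x\|_1\leq C\ell .
\end{equation}
For an arc we write $\rho_x(\gamma)=\rho_x(e_\gamma,e'_\gamma)$.

\begin{lemma}\label{lem:force}
Let $x\in I$.
\begin{enumerate}
\item For every substrate, $\big\langle\prod_\gamma\cosh\big(\lambda\rho_x(\gamma)/2\big)\big\rangle\leq e^{\Gamma_x}$.
\item There is an absolute constant $C_1$ such that $\E\Gamma_x\leq C_1\lambda^2\beta^{-1}\log\ell$.
\item Let $e\neq e'$, $L=d(e,e')$ and $r=d(x,e)\wedge d(x,e')$. For every integer $K\geq2$,
$$
\sum_{j\geq 0:\ r\leq K^j\leq\ell}\Big(1\wedge\frac L{K^j}\Big)^{3/4}\leq C\rho_x(e,e') .
$$
\end{enumerate}
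\end{lemma}

\begin{proof}
The map $F\mapsto\log\langle e^F\rangle$ is convex, and so is $\log\cosh$. By \eqref{eq:cosh} and two applications of Jensen's inequality,
$$
\Gamma_x\geq\log\Big\langle\prod_\gamma\cosh\Big(\lambda\,\mathsf{E}\big|g_x(e_\gamma)-g_x(e'_\gamma)\big|\Big)\Big\rangle .
$$
The inner expectation equals $\sqrt{2/\pi}\,\rho_x(\gamma)$, which proves (1).

For the other parts, label the pair so that $r=d(x,e)\leq r'=d(x,e')$. Let $\delta$ and $\widetilde\delta$ be the absolute differences of $U_x$ and $\widetilde U_x$ between $e$ and $e'$. Then
$$
\rho_x(e,e')^2=\delta^2+\delta^{3/2}+\widetilde\delta^{\,2}.
$$
This vanishes if $r\geq3\ell$. Otherwise $\delta=\log\big((r'\wedge3\ell)/r\big)\leq\log(1+L/r)$. Also $\widetilde\delta\leq\delta$, unless the edges lie on opposite sides of $x$ within distance $3\ell$, in which case $L\geq2r$ and $\widetilde\delta\leq2$. It follows that
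$$
\rho_x(e,e')^2\leq C\big((L/r)^{3/2}\wedge(L/r)^{1/2}\big).
$$
Fix the nearer edge $e$ and sum over dyadic ranges of $L$ using \eqref{eq:tail}. This gives $\sum_{e'}q(e,e')\rho_x(e,e')^2\leq C/r$. Summing over $e$ gives $\mathsf{E}Q(g_x)\leq C\log\ell$, and Lemma \ref{lem:tilt}(2) proves (2).

In (3) we may assume $r\leq\ell$. If $L\leq r$, the sum is at most $C(L/r)^{3/4}$. Both edges are then on the same side of $x$, and $\delta=\log(1+L/r)\geq L/(2r)$. So (3) follows from $\rho_x\geq\delta^{3/4}$.

If $L>r$, the sum is at most $C+C\log\big((L\wedge\ell)/r\big)$. This is at most $C+C\delta$ because $L\leq2r'$. It remains to see that $\rho_x\geq\log2$. If $r'\geq2r$ then $\delta\geq\log2$. If $r'<2r$ then $L>r'-r$, so the edges are on opposite sides of $x$ and $\widetilde\delta\geq1$.
\end{proof}

\subsection{Recursive rounding}

\begin{defn}
A {\it height observable} on $I$ is a function $\Phi:\Z^I\to\R$ which is odd, is non-decreasing in each coordinate, and satisfies $\Phi(\eta+1)=\Phi(\eta)+1$. A vertex $x\in I$ is {\it pivotal} at $\eta$ if $\Phi(\eta+\one_x)$ or $\Phi(\eta-\one_x)$ differs from $\Phi(\eta)$.
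\end{defn}

These properties imply that $\min_I\eta\leq\Phi(\eta)\leq\max_I\eta$ and $|\Phi(\eta\pm\one_x)-\Phi(\eta)|\leq1$. Being pivotal is unaffected by adding an integer to $\eta$. The next proposition is the core of the paper. It holds for each fixed substrate.

\begin{prop}\label{prop:bottleneck}
There are an integer $K\geq2$ and a constant $\kappa>0$, both absolute, such that the following holds. Suppose that $\ell=K^m$ and $\Gamma_I\leq\kappa\lambda\log\ell$. Then there is a height observable on $I$ for which
\begin{equation}\label{eq:pivotal}
\sum_{x\in I}\big\langle\one\{x\textrm{ is pivotal at }\phi-\phi'\}\big\rangle\leq\ell^{\,2-2\kappa\lambda}.
\end{equation}
\end{prop}

\begin{proof}
Fix $K\geq2$ with $2+2\log K\leq K^{1/20}$. In particular $K^{1/20}\geq2$. The constant $\kappa$ is chosen at the end. There are four steps.

\smallskip
\noindent{\bf Step 1 (a regular tree of good points).}
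Let $G=\{x\in I:\Gamma_x\leq2\kappa\lambda\log\ell\}$. Since $\Gamma_x\geq0$, we have $|G|\geq\ell/2$. For $j\in\llbracket0,m\rrbracket$, divide $I$ into consecutive {\it cells of level $j$}, each of length $K^j$.

We thin $G$ by the pigeonholing argument familiar from discretized sum-product theory (cf.\ \cite{Bou}). Take $j=1,\ldots,m$ in order, and call a cell occupied if it meets the current set. Suppose that all occupied cells of level $j-1$ contain equally many points. For $i\leq K$, let $t_i$ count the cells of level $j$ containing at least $i$ occupied cells of level $j-1$. There are $\sum_it_i$ occupied cells of level $j-1$. Since $\sum_{i\leq K}1/i\leq1+\log K$, some value $i=n_j$ satisfies $n_jt_{n_j}\geq\sum_it_i/(1+\log K)$. In each of the $t_{n_j}$ cells so counted, keep exactly $n_j$ occupied subcells, and discard everything else.

We end with a set $G'\subseteq G$ for which every occupied cell of level $j$ contains exactly $n_1\cdots n_j$ points, and
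$$
n_1\cdots n_m=|G'|\geq\tfrac12K^m(1+\log K)^{-m}\geq K^{19m/20}.
$$
So the numbers $b_j=1-\log_Kn_j\geq0$ have sum at most $m/20$.

Call $j\geq1$ {\it regular} if $b_{i+1}+\cdots+b_j\leq(j-i)/10$ for all $0\leq i<j$. Starting from the largest irregular level and moving down, we can cover the irregular levels by disjoint runs on which $b$ has mean above $1/10$. These runs have total length at most $m/2$. Hence there are regular levels $j_1<\cdots<j_{m'}$ with $m/2\leq m'\leq m$. Put $j_0=0$.

Choose an occupied cell of level $j_{m'}$ as the {\it root}. Its occupied subcells of levels $j_0,\ldots,j_{m'}$ are the {\it nodes}. They form a tree under inclusion, whose leaves are points of $G'$. For a node $v$, let $\mu_v$ be the uniform measure on $v\cap G'$. Suppose that $v$ is not a leaf. Regularity gives $\mu_v(v')\leq(|v'|/|v|)^{9/10}$ for every cell $v'\subseteq v$. In particular, a node $i$ generations below $v$ has $\mu_v$-mass at most $K^{-9i/10}$. Any interval $I'\subseteq v$ is covered by at most two cells in $v$ of length at most $K|I'|$, so
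\begin{equation}\label{eq:frostman}
\mu_v(I')\leq C\big(|I'|/|v|\big)^{9/10}.
\end{equation}

\smallskip
\noindent{\bf Step 2 (the observable).}
Let $R:\R\to\R$ equal $k$ on $[k-\frac14,k+\frac14]$ for each $k\in\Z$, and be linear with slope $2$ in between. For a leaf $x$ put $\Phi_x(\eta)=\eta_x$. For any other node put
$$
A_v=\sum_{v'\textrm{ child of }v}\mu_v(v')\,\Phi_{v'},\qquad\Phi_v=R(A_v).
$$
By induction, $A_v$ and $\Phi_v$ are height observables depending only on the coordinates in $v$. Let $\Phi$ be the one attached to the root.

Suppose that $x$ is pivotal for $\Phi$. Then $x$ is a leaf, and the move at $x$ changes $\Phi_v$ for each of its ancestors $v=v_1,\ldots,v_{m'}$. The move changes the value of one child of $v$, by at most $1$. So it changes $A_v$ by at most $K^{-9/10}\leq\frac18$. Since $R$ is constant within $\frac14$ of each integer,
\begin{equation}\label{eq:chain}
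x\textrm{ is pivotal at }\eta\quad\Longrightarrow\quad\dist\big(A_{v_i}(\eta),\Z\big)\geq\tfrac18\quad\textrm{for all }i\in\llbracket1,m'\rrbracket .
\end{equation}

\smallskip
\noindent{\bf Step 3 (the effect of shifting an interval).}
We claim that for every non-leaf node $v$, every interval $I'\subseteq v$ and every $\eta$,
\begin{equation}\label{eq:influence}
\big|A_v(\eta\pm2\cdot\one_{I'})-A_v(\eta)\big|\leq C\mu_v(I')^{5/6}\leq C\big(|I'|/|v|\big)^{3/4}.
\end{equation}
The second inequality is \eqref{eq:frostman}. For the first, call a node {\it full} if all of its leaves lie in $I'$, {\it empty} if none do, and {\it cut} otherwise. The value $\Phi_{v'}$ changes by $2$ at a full node and by $0$ at an empty one. At a cut node it changes by at most twice the mean change among the children. The claim is immediate unless $v$ is cut.

If $v$ is cut, iterating these bounds shows that $A_v$ changes by at most $\sum_{i\geq1}2^if_i$. Here $f_i$ is the $\mu_v$-mass of the full nodes $i$ generations below $v$ whose parent is cut. Each generation has at most two cut nodes, so
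$$
f_i\leq\mu_v(I')\wedge2K^{-9(i-1)/10}\leq2\mu_v(I')^{5/6}K^{-3(i-1)/20}.
$$
Since $K^{3/20}\geq8$, summing over $i$ proves \eqref{eq:influence}.

\smallskip
\noindent{\bf Step 4 (large deviations along a branch).}
Now let $\eta=\phi-\phi'$, and condition on the arcs of Lemma \ref{lem:arcs}. For a non-leaf node $v$, let $\mathcal{A}_v$ be the set of arcs having an endpoint on an edge between two vertices of $v$. For $\gamma\in\mathcal{A}_v$, let $I_{\gamma,v}$ be the set of vertices of $v$ on a shortest boundary route between its endpoints. This is an interval of length at most $d(e_\gamma,e'_\gamma)$. By \eqref{eq:arcs}, the restriction of $\eta$ to $v$ equals, up to an integer constant,
$$
\eta^v=\sum_{\gamma\in\mathcal{A}_v}\pm\sigma_\gamma\one_{I_{\gamma,v}},
$$
where the signs $\pm$ are determined by the arcs. Thus $A_v(\eta)-A_v(\eta^v)\in\Z$. Also, $A_v(\eta^v)$ is an odd function of $\sigma$.

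Fix a leaf $x$ with ancestors $v_1,\ldots,v_{m'}$. For $\epsilon\in\{\pm1\}^{m'}$ let
$$
H_\epsilon=\sum_{i=1}^{m'}\epsilon_iA_{v_i}(\eta^{v_i}).
$$
This has conditional mean zero. If $\gamma\in\mathcal{A}_{v_i}$, then $\gamma$ has an endpoint within distance $|v_i|$ of $x$. By \eqref{eq:influence} and Lemma \ref{lem:force}(3), reversing the sign $\sigma_\gamma$ therefore changes $H_\epsilon$ by at most $C_2\rho_x(\gamma)$, with $C_2$ absolute. Note that this bound no longer involves the tree.

Reveal the signs one at a time. The increment of the Doob martingale of $H_\epsilon$ at $\gamma$ is $\sigma_\gamma$ times a predictable quantity of size at most $C_2\rho_x(\gamma)/2$. Together with Lemma \ref{lem:force}(1), this gives
$$
\big\langle e^{\lambda H_\epsilon/C_2}\big\rangle\leq\Big\langle\prod_\gamma\cosh\big(\lambda\rho_x(\gamma)/2\big)\Big\rangle\leq e^{\Gamma_x}\leq\ell^{\,2\kappa\lambda}.
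$$
If $x$ is pivotal, then \eqref{eq:chain} shows that $H_\epsilon\geq m'/8\geq m/16$ for some $\epsilon$. Choose $\kappa=1/(64C_2\log K)$. By Markov's inequality and a union bound over $\epsilon$, the leaf $x$ is pivotal with probability at most
$$
2^me^{-\lambda m/(16C_2)}\ell^{\,2\kappa\lambda}=2^m\ell^{-2\kappa\lambda}\leq\ell^{\,1-2\kappa\lambda}.
$$
Summing over $x$ proves \eqref{eq:pivotal}.
\end{proof}

\section{Self-averaging}\label{sec:self}

If $\lambda$ is a small multiple of $\beta$, then by Lemma \ref{lem:force}(2) the hypothesis of Proposition \ref{prop:bottleneck} holds with probability at least $\frac12$. Two tasks remain. We must raise this probability to nearly one. We must also find two slow observables whose difference fluctuates in equilibrium. Both follow from a law of large numbers for the response.

\subsection{A law of large numbers}

\begin{lemma}\label{lem:local}
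There is an absolute $\theta>0$ with the following property. Let $p\leq s\leq n/10$ be positive integers, and let $g$ be supported within distance $p$ of a central vertex $x$. Then, up to a constant, $\chi_g=\chi'+\chi''$, where $\chi'$ is supported on at most $Cs^2$ vertices and $\D(\chi'')\leq C(p/s)^{2\theta}Q(g)$.
\end{lemma}

\begin{proof}
This is the usual hole-filling argument. Let $B_s=\{y\in\Lambda:\|y-x\|_\infty\leq s\}$, and let $E(s)$ be the part of $\D(\chi_g)$ coming from edges not contained in $B_s$. Take a cutoff $\zeta$ with values in $[0,1]$ and increments at most $1/s$, equal to $0$ on $B_s$ and to $1$ when $\|y-x\|_\infty\geq2s$. Normalize $\chi_g$ to have mean zero on $B_{2s}\setminus B_s$. Put $\chi''=\zeta\chi_g$ and $\chi'=\chi_g-\chi''$.

By the Poincar\'e inequality on the half-annulus, the energy of $\chi''$ inside $B_{2s}$ is at most $C(E(s)-E(2s))$. In particular $\D(\chi'')\leq CE(s)$. Since $\chi''$ vanishes on $B_p$, we have $\D(\chi_g,\chi'')=Y_g(\chi'')=0$. The edges not contained in $B_{2s}$ contribute $E(2s)$ to this sum. By Cauchy--Schwarz, $E(2s)\leq C(E(s)-E(2s))$. So $E$ decreases by a fixed factor each time $s$ doubles, and the claim follows.
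\end{proof}

\begin{lemma}\label{lem:conc}
Let $\chi=\chi'+\chi''$ be deterministic, with $\chi'$ supported on at most $M$ vertices. For $0<\delta\leq\frac12$,
$$
\E\big|\Psi[\chi]-\E\Psi[\chi]\big|\leq C_\beta\Big(\sqrt M+\delta\,\D(\chi)+\delta^{-1}\D(\chi'')\Big).
$$
\end{lemma}

\begin{proof}
By convexity, $\Psi[\chi]\leq(1-\delta)\Psi[\chi'/(1-\delta)]+\delta\Psi[\chi''/\delta]$. The second term is non-negative with mean $\D(\chi'')/(\delta\beta)$. By Lemma \ref{lem:tilt}(3), the first is within $4\beta\sqrt M$ in $L^1$ of
$$
\frac{\D(\chi')}{(1-\delta)\beta}\leq\frac{\D(\chi)+C\delta\,\D(\chi)+C\delta^{-1}\D(\chi'')}{\beta}.
$$
This bounds the mean of the positive part of $\Psi[\chi]-\E\Psi[\chi]$, which is half of the quantity in question.
\end{proof}

\begin{lemma}\label{lem:lln}
There is an absolute integer $B\geq8$ such that the following holds. Let $p\geq2$ be an integer and $N=p^B$. Let $x_1,\ldots,x_N$ be central vertices spaced $N$ apart. Let $u_b:\partial\to\R$ be deterministic and supported within distance $p$ of $x_b$, with $\|u_b\|_\infty\leq H$. Then
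\begin{equation}\label{eq:lln}
\E\bigg|\frac1N\sum_{b=1}^N\big(\Psi(u_b)-\E\Psi(u_b)\big)\bigg|\leq C_\beta\,p^{-7}(1+H^2).
\end{equation}
If $H\leq1$, then also
\begin{equation}\label{eq:llnV}
\E\bigg|\frac1N\sum_{b=1}^N\big(V(u_b)-\E V(u_b)\big)\bigg|\leq C_\beta\,p^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
For $\epsilon\in\{\pm1\}^N$ let $u=\sum_b\epsilon_bu_b$. Add the summands one at a time, and apply \eqref{eq:mixed} and \eqref{eq:cross} at each stage. Since $\Psi$ is even, we get
\begin{equation}\label{eq:additive}
\E\Big|\Psi(u)-\sum_b\Psi(u_b)\Big|\leq N\cdot\frac{CpH^2}{N}=CpH^2 .
\end{equation}
Split each $\chi_{u_b}$ as $\chi_b'+\chi_b''$ by Lemma \ref{lem:local}, with $s=\lceil N^{1/4}\rceil$, and set $\delta=(p/s)^\theta$. For $B$ large, $\delta\leq\frac12$. The function $\sum_b\epsilon_b\chi'_b$ is supported on at most $CNs^2$ vertices. Also $Q(u_b)\leq CpH^2$. Averaging over uniform $\epsilon$ removes the cross terms in quadratic forms. So the averages of $Q(u)$ and of $\D(\sum_b\epsilon_b\chi''_b)$ are at most $CNpH^2$ and $CN\delta^2pH^2$.

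Apply Lemma \ref{lem:conc} to $\chi_u$, average over $\epsilon$, and use \eqref{eq:additive}. This bounds the left side of \eqref{eq:lln} by
$$
C_\beta\Big(\frac s{\sqrt N}+\delta pH^2+\frac{pH^2}N\Big).
$$
For $B$ large enough, \eqref{eq:lln} follows.

For \eqref{eq:llnV}, note that $V(u_b)\leq Cp^2$ by the last claim of Lemma \ref{lem:arcs}. For $\tau>0$,
$$
\Psi(\tau u_b)=\log\big\langle\cosh\big(\tau Y_{u_b}(\eta)\big)\big\rangle\geq\log\big(1+\tau^2V(u_b)\big)\geq\tau^2V(u_b)-C\tau^4p^4 .
$$
The variables $\tau^{-2}\Psi(\tau u_b)$ and $V(u_b)$ have the same mean. So this one-sided bound shows that they are within $C\tau^2p^4$ in $L^1$. Take $\tau=p^{-3}$ and apply \eqref{eq:lln} to the functions $\tau u_b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $K,\kappa,C_1,B$ be as above, and set $\lambda=\kappa\beta/(2C_1)$. Define the scales
$$
\ell=K^m,\qquad N_1=(4\ell)^B,\qquad p=N_1^2,\qquad N_2=(4p)^B,
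$$
where $m$ is the largest integer with $N_2^2\leq|J|$. Then
\begin{equation}\label{eq:scales}
\ell\geq c|J|^{1/(4B^2)} .
\end{equation}
Below, $o(1)$ denotes a quantity that tends to zero as $|J|\to\infty$ at fixed $\beta$, uniformly in all other choices.

Choose vertices $x_1,\ldots,x_{N_2}$, spaced $N_2$ apart, whose neighborhoods of radius $4p$ along the bottom side lie in $J$. We call these disjoint neighborhoods {\it blocks}. In block $b$ place $N_1$ intervals of length $\ell$, each a translate of the previous one by $N_1$, all within distance $p/2$ of $x_b$. Let $\overline\Gamma_b$ be the mean of $\Gamma_I$ over these intervals. Call the block {\it good} if
$$
\overline\Gamma_b\leq\kappa\lambda\log\ell,
$$
and {\it bad} otherwise. A good block contains an interval to which Proposition \ref{prop:bottleneck} applies.

Let $h_b^-,h_b^+:\partial\to[0,1]$ be the tent functions of height $1$ and half-width $p$, centered at distance $3p$ to the left and to the right of $x_b$. All the functions $g_x$ entering $\overline\Gamma_b$ are supported within distance $p$ of $x_b$. So their supports are at distance at least $p$ from those of the tents. By \eqref{eq:tail}, $Q(h_b^\pm)\leq C$.

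\smallskip
\noindent{\bf Step 1 (a block is good, and stays good under a large force).}
Fix $b$, and let $h$ be one of $h_b^\pm$. A superscript $s$ will indicate that a quantity is evaluated in the substrate $a-s\chi_h/\beta$. By Lemma \ref{lem:tilt}(1), this amounts to tilting $\pi_a$ by $e^{sY_h}$. Let $s_*=p^{3/4}$. Let $\mathcal{B}$ be the event that $\overline\Gamma_b^{\,s}>\kappa\lambda\log\ell$ for some $|s|\leq s_*$. We claim that
\begin{equation}\label{eq:B}
\PP(\mathcal{B})=o(1).
\end{equation}

By Lemma \ref{lem:force}(2) and the choice of $\lambda$, we have $\E\overline\Gamma_b\leq\frac12\kappa\lambda\log\ell$. Fix the Gaussian variables in Definition \ref{def:Gamma} and an index $i\leq\ell$. Apply \eqref{eq:lln}, with $4\ell$ in place of $p$, to the functions $\lambda g_x$ as $x$ runs over the $i$th vertices of the $N_1$ intervals. Then average over $i$ and the Gaussian variables. By \eqref{eq:gsize},
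$$
\E\big|\overline\Gamma_b-\E\overline\Gamma_b\big|\leq C_\beta\,\ell^{-6}=o(1).
$$
Next let $g$ be one of the functions $\lambda g_x$. We have $\Psi^s(g)=\psi(sh+g)+\psi(sh-g)-2\psi(sh)$, so \eqref{eq:mixed} gives
$$
\sup_{|s|\leq s_*}\big|\Psi^s(g)-\Psi(g)\big|\leq\int_{-s_*}^{s_*}\int_{-1}^1\big|\Cov_{sh+tg}(Y_g,Y_h)\big|\,dt\,ds .
$$
By \eqref{eq:cross}, the right side has mean at most $Cs_*\|g\|_1/p$. With \eqref{eq:gsize}, this yields
$$
\E\sup_{|s|\leq s_*}\big|\overline\Gamma_b^{\,s}-\overline\Gamma_b\big|\leq C_\beta\,\ell\,p^{-1/4}=o(1).
$$
Markov's inequality now proves \eqref{eq:B}.

\smallskip
\noindent{\bf Step 2 (arcs pass over the middle of some good block).}
Define
$$
W_b=\sum_{e,e'}w(e,e')h_b^-(e)h_b^+(e')=\tfrac12\Big(V(h_b^-)+V(h_b^+)-V(h_b^-+h_b^+)\Big).
$$
By Lemma \ref{lem:q} and \eqref{eq:lower}, there is an absolute $c_1>0$ such that $\E W_b\geq c_1/\beta$ once $|J|$ is large. By \eqref{eq:llnV}, with $4p$ in place of $p$,
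\begin{equation}\label{eq:Wlln}
\E\bigg|\frac1{N_2}\sum_b\big(W_b-\E W_b\big)\bigg|=o(1).
\end{equation}

We must rule out that this sum is carried by the few bad blocks. To do so we average over the force from Step 1. The shifted substrates all have the same law modulo $\Z^\Lambda$. Moreover $V^s(h)$ is the second derivative of $s\mapsto\psi(sh)$, so
$$
\int_{-s_*}^{s_*}(s_*-|s|)V^s(h)\,ds=\Psi(s_*h).
$$
It follows that
\begin{align*}
\E\big[V(h)\one\{b\textrm{ is bad}\}\big]&=s_*^{-2}\,\E\int_{-s_*}^{s_*}(s_*-|s|)V^s(h)\one\big\{\overline\Gamma_b^{\,s}>\kappa\lambda\log\ell\big\}\,ds\\
&\leq\E\big[s_*^{-2}\Psi(s_*h)\one_{\mathcal{B}}\big].
\end{align*}
Split $\chi_h$ by Lemma \ref{lem:local} at radius $\lceil p^{5/4}\rceil$, and apply Lemma \ref{lem:conc} to $s_*\chi_h$ with $\delta=p^{-\theta/4}$. Since $s_*^2=p^{3/2}$, this gives
$$
\E\big|s_*^{-2}\Psi(s_*h)-Q(h)/\beta\big|\leq C_\beta\big(p^{-1/4}+p^{-\theta/4}\big)=o(1).
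$$
Together with $Q(h)\leq C$ and \eqref{eq:B}, we conclude that $\E[V(h)\one\{b\textrm{ is bad}\}]=o(1)$.

Since $0\leq W_b\leq\frac12\big(V(h_b^-)+V(h_b^+)\big)$, we also have $\E[W_b\one\{b\textrm{ is bad}\}]=o(1)$. Comparing with \eqref{eq:Wlln}, we see that with probability $1-o(1)$ there is a good block $b$ with
\begin{equation}\label{eq:Wb}
W_b\geq\frac{c_1}{2\beta}.
\end{equation}
By \eqref{eq:B} the expected proportion of bad blocks is $o(1)$. So with probability $1-o(1)$ there is also a second good block $b'\neq b$.

\smallskip
\noindent{\bf Step 3 (test functions).}
Fix a substrate for which such $b$ and $b'$ exist. Proposition \ref{prop:bottleneck} gives height observables $\Phi_1$ and $\Phi_2$, on intervals $I_1$ and $I_2$ in these two blocks, which satisfy \eqref{eq:pivotal}. Write $c_0=\kappa^2/C_1$, so that $2\kappa\lambda=c_0\beta$.

For the relaxation time, consider
$$
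\Theta(\phi,\phi')=\Phi_1(\phi-\phi')-\Phi_2(\phi-\phi').
$$
This is square integrable, is antisymmetric in $\phi$ and $\phi'$, and depends only on height differences within $J$.

Let $\mathcal{C}$ be the set of arcs with one endpoint in the support of $h_b^-$ and the other in the support of $h_b^+$. The short stretch of boundary between the endpoints of such an arc contains $I_1$ and misses $I_2$. Height observables commute with integer shifts. Hence, given the arcs, $\Theta$ is the sum of $\sum_{\gamma\in\mathcal{C}}\pm\sigma_\gamma$ and a function of the other signs. By \eqref{eq:w} and \eqref{eq:Wb},
$$
\Var(\Theta)\geq\big\langle|\mathcal{C}|\big\rangle\geq2W_b\geq c_1/\beta .
$$
On the other hand, one move of $\phi$ changes $\Theta$ by at most $1$, and only if it is made at a pivotal vertex. The Efron--Stein inequality for the pair $(\phi,\phi')$, antisymmetry and \eqref{eq:pivotal} give
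$$
\Var(\Theta)\leq2\big\langle\Var\big(\Theta(\cdot,\phi')\big)\big\rangle\leq2\trel(J)\big\langle\cE\big(\Theta(\cdot,\phi')\big)\big\rangle\leq4\trel(J)\,\ell^{\,2-c_0\beta}.
$$
Therefore
\begin{equation}\label{eq:trel}
\trel(J)\geq\frac{c_1}{4\beta}\,\ell^{\,c_0\beta-2}.
\end{equation}

For the diffusion constant, fix a representative of $\phi'$ and let $F(\phi)=\Phi_1(\phi-\phi')$ on $a+\Z^\Lambda$. The increments of $F$ under single moves are bounded functions on $\Omega_a$. So $\cE(F)$ is defined, and $\mathcal{L}F$ is a bounded function on $\Omega_a$, where $\mathcal{L}$ is the generator. We use the forward-backward martingale decomposition \cite{LZ}. The martingale
$$
M_t=F(\phi(t))-F(\phi(0))-\int_0^t\mathcal{L}F(\phi(s))\,ds
$$
has second moment $2t\cE(F)$. By reversibility, so does the same functional $\widehat M_t$ of the time-reversed path. Since $F(\phi(t))-F(\phi(0))=\frac12(M_t-\widehat M_t)$, this increment has second moment at most $2t\cE(F)$.

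The difference $F-\bar\phi$ is a function on $\Omega_a$ which lies in $L^2(\pi_a)$. Its increments are thus bounded in $L^2$ uniformly in $t$. So $\mathsf{D}_n\leq2\cE(F)$ for every $\phi'$. Averaging over $\phi'$ and using \eqref{eq:pivotal} gives
\begin{equation}\label{eq:Dn}
\mathsf{D}_n\leq2\,\ell^{\,2-c_0\beta}.
\end{equation}

Take $\beta_0=\max(1,4/c_0)$, so that $c_0\beta-2\geq c_0\beta/2$ for $\beta\geq\beta_0$. By \eqref{eq:scales}, \eqref{eq:trel} and \eqref{eq:Dn}, the theorem holds with $c=c_0/(10B^2)$. \qed

\section{Some remarks}\label{sec:remarks}

\subsection{Non-intersecting paths}
The proof of Proposition \ref{prop:bottleneck} uses nothing about the measure beyond the representation \eqref{eq:arcs}. The non-intersecting multipaths of \cite{Cor} have such a representation along the top level when their ending points are summed over, for any positive weights, since they form a dimer model. What is missing in that case is the tilt symmetry, and in particular the bound of Lemma \ref{lem:force}(2). Can the geometric RSK correspondence supply this bound for the semi-discrete polymer with Brownian weights?

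\subsection{Other boundary conditions}
An arc is seen from the boundary only through its two endpoints. This is why the single function $U_x$ detects an arc that spans many scales, in proportion to the number of those scales. A closed trail in the interior may choose a new direction on each scale, and we know of no force that plays the role of $U_x$ there. We expect the bounds on $\trel$ and $\mathsf{D}_n$ to hold on the torus, but our proof does not show this.

\subsection{Upper bounds and higher temperatures}
The simulations in \cite{SR} suggest that $\trel\leq n^{C\beta}$ at low temperature, which would make our bound sharp up to the constant in the exponent. The calculations in \cite{TS92,TS94} predict $z>2$ throughout the glass phase, which in our normalization is $\beta>\pi$. We prove neither statement. The value of $\beta_0$ that our argument provides is very large.

\end{document}
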